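\documentclass[12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On the non-existence of perfect codes in the lattices $A_n$: A quadratic criterion and perfect Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kova\v{c}evi\'c conjectured that the root lattice $A_n$ has no $r$-perfect codes for $n\geq 3$ and $r\geq 2$. This was known for $r$ large in terms of $n$, and for linear codes in dimension $3$. We prove it for all $n\geq 3$ and $r\geq 2$, without assuming linearity or periodicity. More generally, for $n\geq 3$ and $h\geq 4$ the balanced anticode of diameter $h$ does not tile $A_n$. In the proof we attach to a tiling a quadratic moment polynomial, compute it explicitly, and show that its values conflict with a congruence modulo $\lfloor h/2\rfloor+1$. We also exclude the lattice tilings with $h=3$. It follows that a perfect Sidon set of order $h\geq 3$ has at most three elements.
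\end{abstract}

\section{Introduction and Preliminaries}

Let $n\geq 1$ and $N=n+1$, and let $e_1,\ldots,e_N$ be the standard basis of $\Z^N$. We write $\Lambda_k$ for the set of vectors of $\Z^N$ with coordinate sum $k$, so that $A_n=\Lambda_0$. A \emph{multiset} is a vector $a\in\Z^N$ with non-negative entries, and its size $|a|$ is its coordinate sum. It is a \emph{set} if its entries are $0$ or $1$, and it is contained in $b$ if $a\leq b$ coordinatewise. Let $\Delta_k$ consist of the multisets of size $k$, and $\Delta_k(V)$ of those supported in $V\subseteq[N]=\{1,\ldots,N\}$. We write $a\perp b$ when $a$ and $b$ have disjoint supports, and we put
$$s(a)=|\supp a|,\qquad \delta(a)=|a|-s(a).$$
We call $\delta(a)$ the \emph{defect} of $a$. Every $x\in\Z^N$ is uniquely a difference $x^+-x^-$ of multisets with $x^+\perp x^-$. The graph metric of $A_n$ is $d(x,y)=|(x-y)^+|$, and its ball of radius $r$ about $0$ is $\Delta_r-\Delta_r$.

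For $h=2r+\ep$ with $\ep\in\{0,1\}$, let $S_h=\Delta_r-\Delta_{r+\ep}\subseteq\Lambda_{-\ep}$. We say that $C\subseteq A_n$ is a \emph{perfect code of order $h$} if the translates $c+S_h$, $c\in C$, partition $\Lambda_{-\ep}$. It is \emph{linear} if it is a subgroup. The perfect codes of order $2r$ are exactly the $r$-perfect codes in $A_n$. Those of odd order appear in \cite{Kov,KT18} in connection with diameter-perfect codes. Deleting one coordinate identifies $(A_n,d)$ with $\Z^n$ under the asymmetric distance.\\

These codes arise for asymmetric and permutation channels \cite{KT18}, and the linear ones are equivalent to perfect Sidon sets of order $h$ \cite{KT17}. They exist for $n\leq 2$ and every $h$, for $h=1$ and every $n$, and, by Singer's difference sets \cite{Sin38}, for $h=2$ and $n$ a prime power; see \cite{Kov,KT17}. Kova\v{c}evi\'c \cite{Kov} conjectured that there are no other $r$-perfect codes. For $r=1$ this contains the prime power conjecture for planar difference sets. For $r\geq 2$ it says that there is no $r$-perfect code in $A_n$ when $n\geq 3$. He proved this for $r\geq r_0(n)$, with $r_0(n)$ unspecified. Recently he also showed that $A_3$ has no linear perfect code of order $h\geq 3$ \cite{Kov26}, using the lattice packing density of the tetrahedron. As far as we know, no radius $r\geq 2$ had been excluded in all dimensions.

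Our approach has a parallel in the Lee metric. Building on Kim \cite{Kim17} and on Zhang and Ge \cite{ZG17}, Qureshi \cite{Qur18} associated with a tile $B$ the $Q$-polynomials $\sum_{b\in B}\langle b,X\rangle^{2k}$. The symmetry of $B$ gives a closed formula for them, a lattice tiling gives a congruence for their values, and in suitable residue classes of $n$ the two are incompatible. Our argument resembles the case $k=1$, with two differences. The vectors in our sum describe how the tiles meet around a point, so no quotient group is needed. The modulus is $r+1$, which need not be prime.

The closest earlier work is the proof of the Golomb--Welch conjecture \cite{GW70} by Chen, Huang and Luo \cite{CHL1,CHL2}. For Lee balls they use the partition of the coordinate directions at a boundary point, its total defect modulo $r+1$, invariant means and integer moment inequalities. All four have counterparts below. The new ingredient is an exact identity for the average defect over a pencil (Lemma \ref{LemPencil}), which determines the whole $Q$-polynomial and makes the local structure rigid.\\

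The contents are as follows. In Section \ref{SecQ} we compute the $Q$-polynomial of a perfect code (Proposition \ref{PropQ}). In Section \ref{SecLocal} we show that $N\geq r^2+r+2$ and exclude two residue classes of $N$ modulo $r+1$. In Section \ref{SecMain} we exclude the other classes and obtain the main result: there is no perfect code of order $h\geq 4$ in $A_n$ for $n\geq 3$ (Theorem \ref{ThMain}). This proves Kova\v{c}evi\'c's conjecture for every $r\geq 2$. In Section \ref{SecThree} we treat $h=3$ (Theorem \ref{ThThree}) and determine the sizes of the perfect Sidon sets of every order $h\geq 3$ (Corollary \ref{CorSidon}). We do not settle the case $h=2$, nor the case of non-linear codes with $h=3$ and $n$ odd.

\section{The $Q$-polynomial of a perfect code}\label{SecQ}

From now on $C$ is a perfect code of order $h=2r+\ep$ in $A_n$, with $r\geq 1$, and we put $q=r+1$.

\subsection{Short vectors and stars}

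The first lemma is folklore.

\begin{lemma}\label{LemReflect}
Distinct codewords are at distance at least $h+1$, and $-C$ is also a perfect code of order $h$.
\end{lemma}

\begin{proof}
The set $S_h-S_h=\Delta_h-\Delta_h$ is the ball of radius $h$. This gives the distance bound and the disjointness of the sets $c-S_h$. It remains to show that they cover $\Lambda_\ep$. Fix $y\in\Lambda_\ep$ and $t_0\in S_h$. For $t\in S_h$ write $y+t_0+t=c_t+t'$ with $c_t\in C$ and $t'\in S_h$. If $t_1'=t_2'$ then $c_{t_1}+t_2=c_{t_2}+t_1$, so $t_1=t_2$. Hence $t\mapsto t'$ permutes $S_h$. Choosing $t$ with $t'=t_0$ we get $y=c_t-t$.
\end{proof}

A \emph{short vector at $c\in C$} is a vector $u$ with $c+u\in C$ and $|u^+|=h+1$. It \emph{covers} a pair of multisets $(a,b)$ if $a\leq u^+$ and $b\leq u^-$.

\begin{lemma}\label{LemCover}
Let $c\in C$, $a\in\Delta_q$ and $b\in\Delta_{q+\ep}$, with $a\perp b$. Exactly one short vector at $c$ covers $(a,b)$.
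\end{lemma}

\begin{proof}
There is a unique $u$ with $c+u\in C$ and $a-b\in u+S_h$, and $u\neq 0$ because $|a|>r$. Thus $u=(a+b')-(b+a')$ with $a'\in\Delta_r$ and $b'\in\Delta_{r+\ep}$. Both brackets have size $h+1$, so by Lemma \ref{LemReflect} there is no cancellation between them. Hence $u$ is short and covers $(a,b)$. Conversely, a short vector $u$ covering $(a,b)$ satisfies $a-b-u=(u^--b)-(u^+-a)\in S_h$.
\end{proof}

\begin{definition}
A \emph{member} of a point $x\in\Lambda_{1-\ep}$ is a pair $(a,b)\in\Delta_q\times\Delta_{r+\ep}$ with $a\perp b$ and $x-a+b\in C$. We call $a$ a \emph{head} and $b$ a \emph{tail} of $x$. A point with at least one member is a \emph{star}. We denote by $M(x)$ the number of members of $x$, and by $D(x)$ the sum of the defects of its heads.
\end{definition}

\begin{lemma}\label{LemStar}
Let $(a,b)$ be a member of $x$ and let $c=x-a+b$. The other members of $x$ are the pairs $(u^--b,\,u^+-a)$, where $u$ runs over the short vectors at $c$ covering $(a,b)$. The supports of the heads of $x$ partition $[N]$, and hence
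\begin{equation}\label{EqD}
D(x)=qM(x)-N.
\end{equation}
If $\ep=1$, the supports of the tails also partition $[N]$, and the defects of the tails add up to $D(x)$.
\end{lemma}

\begin{proof}
Another member $(a',b')$ gives a codeword $c+u\neq c$ with $u=(a+b')-(b+a')$. Both brackets have size $h+1$, so again there is no cancellation. Thus $u$ is short, it covers $(a,b)$, and $a\perp a'$. The converse follows from $x-(c+u)=(u^--b)-(u^+-a)$. If $i\notin\supp a$, then Lemma \ref{LemCover} applied to $(a,b+e_i)$ gives a head whose support contains $i$. This proves the partition. If $\ep=1$, the members of $-x$ with respect to $-C$ are the pairs $(b,a)$, and the last assertion follows from Lemma \ref{LemReflect}.
\end{proof}

\subsection{Pencils and the residue $j$}

A \emph{$(t,k)$-system} on $V$ is a family of multisets in $\Delta_k(V)$, called \emph{blocks}, such that each element of $\Delta_t(V)$ is contained in exactly one block. If $b$ is a multiset on $V$ with $|b|<t$, the multisets $w-b$, with $w\geq b$ a block, form a $(t-|b|,k-|b|)$-system. We call it the system \emph{derived at $b$}.

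Let $c\in C$ and $a\in\Delta_q$, and put $V=[N]\setminus\supp a$. Suppose that $V\neq\emptyset$, and let $v\in\Delta_\ep(V)$ (so $v=0$ if $\ep=0$). We define
$$m(a)=|V|=N-q+\delta(a),\qquad \rho(a)=|\Delta_r(V)|=\binom{m(a)+r-1}{r}.$$
The \emph{pencil} of $(c,a,v)$ consists of the $\rho(a)$ stars $x_b=c+a-v-b$, $b\in\Delta_r(V)$. Every star with head $a$ lies in such a pencil. By Lemma \ref{LemCover}, the family
$$\W=\{u^--v:\ u \textrm{ is a short vector at } c \textrm{ covering } (a,v)\}$$
is a $(q,2q-1)$-system on $V$. By Lemma \ref{LemStar}, the heads of $x_b$ other than $a$ are the multisets $w-b$ with $w\in\W$ and $w\geq b$.

\begin{lemma}\label{LemPencil}
Every $a'\in\Delta_q(V)$ is a head of exactly one star of the pencil. The average of $D$ over the pencil is $r+\delta(a)$.
\end{lemma}

\begin{proof}
The multiset $a'$ is a head of $x_b$ if and only if $a'+b\in\W$, and exactly one block contains $a'$. This proves the first assertion. With $m=m(a)$, it follows that
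$$\sum_b\big(M(x_b)-1\big)=\binom{m+r}{q}=\frac{m+r}{q}\,\rho(a).$$
By (\ref{EqD}), the average of $D$ is $q+m+r-N=r+\delta(a)$.
\end{proof}

Let $j\in\{0,1,\ldots,r\}$ be defined by $N+j\equiv 1\pmod q$. By (\ref{EqD}), every star satisfies
\begin{equation}\label{EqK}
D(x)=j-1+qK(x)\quad\textrm{for some integer }K(x)\geq 0.
\end{equation}

\begin{proposition}\label{PropRigid}
A star having a head of defect $j$ satisfies $D=r+j$.
\end{proposition}

\begin{proof}
The star lies in a pencil with $\delta(a)=j$. Every star of this pencil has $D\geq j$, and therefore $D\geq r+j$ by (\ref{EqK}). By Lemma \ref{LemPencil} the average is $r+j$.
\end{proof}

\subsection{An explicit formula for the $Q$-polynomial}

Since $A_n$ is abelian, there is a positive translation-invariant linear functional $\M\neq 0$ on its bounded functions; for instance, take an ultrafilter limit of averages over boxes. Finitely many translates of $C$ cover $A_n$, so we may normalize $\M(\mathbf 1_C)=1$. We carry $\M$ to each $\Lambda_k$ by translation. Functions defined on stars are extended by zero.

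For $x\in\Lambda_{1-\ep}$ we define two vectors $\nu_x,\nu_x'$ indexed by $\Delta_q$. For each member $(a,b)$ of $x$, their entries at $a$ are $1$ and $s(b)^\ep$, respectively. All other entries are zero.

\begin{definition}
The \emph{$Q$-polynomial} of $C$ is $Q(X,Y)=\M_x\big(\langle\nu'_x,X\rangle\langle\nu_x,Y\rangle\big)$, where $X$ and $Y$ are real vectors indexed by $\Delta_q$.
\end{definition}

For even $h$ we have $Q(X,X)=\M_x\langle\nu_x,X\rangle^2$. This is the first $Q$-polynomial of \cite{Qur18}, with the points of the tile replaced by the vectors $\nu_x$. The next result shows that it does not depend on the code.

\begin{proposition}\label{PropQ}
Suppose that $N>q$. Then
$$Q(X,Y)=\sum_{a\in\Delta_q}m(a)^\ep X_a\Big(\rho(a)Y_a+\sum_{a'\in\Delta_q,\ a'\perp a}Y_{a'}\Big).$$
\end{proposition}

\begin{proof}
The number of $v\in\Delta_\ep$ contained in a tail $b$ is $s(b)^\ep$. By translation invariance,
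$$Q(X,Y)=\sum_a X_a\sum_{v\in\Delta_\ep(V)}\M_c\Big(\mathbf 1_C(c)\sum_{b\in\Delta_r(V)}\langle\nu_{c+a-v-b},Y\rangle\Big),$$
where $V=[N]\setminus\supp a$. By Lemma \ref{LemPencil}, for every $c\in C$ the innermost sum equals the bracket in the statement. There are $m(a)^\ep$ choices of $v$.
\end{proof}

There are $\binom{N}{q-i}\binom{r}{i}$ multisets of size $q$ and defect $i$. For $0\leq i\leq r$ and a real function $f$ we put
$$\omega_i=\binom{N}{q-i}\binom{r}{i}(N-q+i)^\ep\binom{N+i-2}{r},\qquad
\Sigma_f(x)=\sum_{(a,b)}s(b)^\ep f(\delta(a)),$$
where the last sum runs over the members of $x$.

\begin{corollary}\label{CorQ}
If $N>q$, then for every $f$ and every real $\gamma$,
$$\M\big((D-\gamma)\Sigma_f\big)=\sum_{i=0}^r\omega_i f(i)(r+i-\gamma).$$
\end{corollary}

\begin{proof}
Take $X_a=f(\delta(a))$ and $Y_a=\delta(a)-\gamma s(a)/N$. On stars we have $\langle\nu_x,Y\rangle=D(x)-\gamma$. The bracket in Proposition \ref{PropQ} is the sum of $D-\gamma$ over a pencil, which is $\rho(a)(r+\delta(a)-\gamma)$.
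\end{proof}

\section{Small dimensions and the residues $j=0$ and $j=1$}\label{SecLocal}

In this section and the next we assume that $r\geq 2$ and $N\geq 4$.

\subsection{A lower bound for the dimension}

\begin{lemma}\label{LemThreePoints}
There is no $(q,2q-1)$-system on three points.
\end{lemma}

\begin{proof}
Let $V=\{1,2,3\}$. Two distinct blocks $w,w'$ satisfy $|w\wedge w'|\leq r$, where $\wedge$ is the coordinatewise minimum. Let $w^i$ be the block containing $qe_i$. These three blocks are distinct, and the two coordinates of $w^i$ other than the $i$-th add up to at most $r$. Any further block has the form $(r,r,r)-t$ with $t\in\Delta_{r-1}$. There is at most one of these, since two would share at least $3r-2(r-1)>r$ elements.

Suppose that there is such a block $w^0$. We may assume $t_1\geq 1$. The multiset $(q-t_1,t_1,0)$ is contained in neither $w^0$ nor $w^3$. It is not contained in $w^2$, as otherwise $|w^0\wedge w^2|\geq w^0_1+w^0_2>r$. Therefore $w^1_2\geq t_1$, and in the same way $w^1_3\geq t_1$. Since also $w^0_2,w^0_3\geq t_1$, we get $|w^0\wedge w^1|\geq(r-t_1)+2t_1>r$, a contradiction.

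So $w^1,w^2,w^3$ are the only blocks. Let $\{i,k,l\}=V$. Of the $r+2$ elements of $\Delta_q(\{i,k\})$, the block $w^i$ contains $w^i_k+1$, the block $w^k$ contains $w^k_i+1$, and $w^l$ contains none. Hence $w^i_k+w^k_i=r$, and $|w^i\wedge w^k|\leq r$ forces $\min\{w^i_l,w^k_l\}=0$. The block containing $(1,1,r-1)$ has full support; say it is $w^1$. Then $w^2_3=w^3_2=0$, which contradicts $w^2_3+w^3_2=r$.
\end{proof}

The next proof uses the classical argument behind Fisher's inequality for linear spaces.

\begin{proposition}\label{PropBound}
We have $N\geq r^2+2r+2-j$. In particular $N\geq r^2+r+2$.
\end{proposition}

\begin{proof}
If $N\leq q+3$, a pencil with $s(a)=N-3$ contradicts Lemma \ref{LemThreePoints}. So $N\geq q+4$. Take a pencil with $\delta(a)=j$. Then $m=N-q+j$ satisfies $m\equiv 1\pmod q$ and $m\geq 4$, so $m\geq q+1$. By Proposition \ref{PropRigid} and (\ref{EqD}), every $b\in\Delta_r(V)$ is contained in exactly $\lambda=(m+r)/q\geq 2$ blocks of $\W$. It is enough to show that $\lambda\geq q$, for then $m\geq r^2+r+1$. Suppose that $\lambda<q$.

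Let $b\in\Delta_{r-1}(V)$. The system derived at $b$ is a $(2,q+1)$-system with $\lambda$ blocks through each point. The supports of the blocks through a point $p$ cover every other point exactly once, so their sizes add up to $m-1+\lambda=(q+1)\lambda-q$. Thus some block $w$ has $s(w)\geq q+1-q/\lambda$. If a point $p'$ lies outside $\supp w$, the blocks joining $p'$ to the points of $\supp w$ are distinct. Then $\lambda\geq q+1-q/\lambda$, that is, $(\lambda-1)(\lambda-q)\geq 0$, which is false. Hence $\supp w=V$. Since $m\geq q+1=|w|$, we have $w=\mathbf 1_V$.

Thus $b+\mathbf 1_V\in\W$ for every $b\in\Delta_{r-1}(V)$. As $r\geq 2$, there are at least two such blocks. They share $q+1$ elements, a contradiction.
\end{proof}

\subsection{The cases $j=0$ and $j=1$}

In both cases we use a pencil with $a=qe_1$, so that $\delta(a)=r$ and $m=N-1$.

\begin{proposition}\label{PropZero}
We have $j\neq 0$.
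\end{proposition}

\begin{proof}
Suppose that $j=0$, and let $b\in\Delta_r(V)$. If $w-b$ is a set for one block $w\geq b$ of $\W$, then $D(x_b)=r=\delta(a)$ by Proposition \ref{PropRigid}. In that case $w-b$ is a set for all blocks $w\geq b$, and we call $b$ \emph{good}. A good multiset exists, because a set of size $q$ is contained in some block. Write it as $b_0+e_p$, and consider the $(2,q+1)$-system derived at $b_0$. Call a point $y$ good if $b_0+e_y$ is good. For any block $w$ of this system through $y$, the point $y$ is good if and only if $w-e_y$ is a set.

The block containing $2e_p$ is therefore $2e_p+\mathbf 1_E$, with $|E|=r$ and $p\notin E$, and no point of $E$ is good. Every other block through $p$ is a set, so all its points are good. Hence $E$ is exactly the set of points that are not good. Since $m>r+1$, there is a second good point $p'$, and by the same argument $2e_{p'}+\mathbf 1_E$ is a block. These two blocks share $r\geq 2$ points, a contradiction.
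\end{proof}

\begin{proposition}\label{PropOne}
We have $j\neq 1$.
\end{proposition}

\begin{proof}
Suppose that $j=1$. By Proposition \ref{PropRigid}, a star of the pencil with a head of defect $1$ has $D=r+1$. Since $\delta(a)=r$, it has only one such head. There are $r\binom{m}{r}$ multisets of defect $1$ in $\Delta_q(V)$, so Lemma \ref{LemPencil} gives $r\binom mr\leq\binom{m+r-1}{r}$. By Proposition \ref{PropBound} we have $m\geq r^2+2r$, and hence
$$r\leq\prod_{k=1}^{r-1}\frac{m+k}{m-k}\leq\exp\Big(\frac{r(r-1)}{m-r}\Big)\leq\exp\Big(\frac{r-1}{r+1}\Big).$$
The right side is less than $2$ for $r=2$, and less than $3$ for every $r$. This is a contradiction.
\end{proof}

\section{The residues $j\geq 2$ and the non-existence of perfect codes}\label{SecMain}

We now assume that $2\leq j\leq r$, and we recall that $N\geq r^2+r+2$. We evaluate the $Q$-polynomial at vectors where (\ref{EqK}) forces a non-negative value and Corollary \ref{CorQ} gives a negative one.

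\subsection{The moments of the weights $\omega_i$}

Let $\E$ denote the expectation over $i\in\{0,\ldots,r\}$ with probabilities $p_i$ proportional to $\omega_i$. Put
$$\mu=\E[i],\qquad \kappa=\frac{\E[i(i-1)]}{\mu},\qquad \kappa_0=\frac{r(r-1)}{N-1-\ep}<1.$$
We also put $L=N+j-1$ if $\ep=0$, and $L=N$ if $\ep=1$. Finally, let $\theta=q(j-1)/L$.

\begin{lemma}\label{LemMoments}
We have $\kappa\leq\kappa_0$ and
$$\E[(i-j)(i-\theta)]\leq\mu\Big(\kappa_0-\frac{r^2-1}{L}\Big).$$
\end{lemma}

\begin{proof}
With $p_{r+1}=0$, the definition of $\omega_i$ gives, for $0\leq i\leq r$,
\begin{equation}\label{EqRec}
(i+1)(N-q+i)(N-q+i+1-\ep)\,p_{i+1}=(q-i)(r-i)(N+i-1)\,p_i.
\end{equation}
When we sum (\ref{EqRec}) over $i$, the cubic moments cancel and we obtain
\begin{equation}\label{EqMu}
\big((N-1-\ep)(N+\kappa)+\ep q\big)\mu=qr(N-1).
\end{equation}
When we multiply (\ref{EqRec}) by $i$ before summing, we obtain $\E[i\,P(i-1)]=0$, where
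\begin{align*}
P(k)&=k(N-q+k)(N-q+k+1-\ep)-(r-k)(r-1-k)(N+k)\\
&=(N-2-\ep)k^2+\big(N^2-(2+\ep)N+2r+\ep q\big)k-r(r-1)N.
\end{align*}
For integers $k\geq 0$ we have $k^2\geq k$, so $P(k)\geq N\big((N-1-\ep)k-r(r-1)\big)$. This gives $\kappa\leq\kappa_0$.

Next, $qr\leq L\mu$. For $\ep=0$ this follows from (\ref{EqMu}) and $\kappa<1\leq j-1$. For $\ep=1$ it follows from (\ref{EqMu}) and
$$(N-2)(N+\kappa)+q\leq N(N-2)+r^2+1\leq N(N-1).$$
Hence $j\theta\leq\mu j(j-1)/r$, and
$$\E[(i-j)(i-\theta)]=\mu(\kappa+1-j-\theta)+j\theta\leq\mu\Big(\kappa_0-(j-1)\Big(\frac{r-j}{r}+\frac qL\Big)\Big).$$
To finish, we use $j\geq 2$ and $L\geq rq$ to get
$$(j-1)\Big(\frac{r-j}{r}+\frac qL\Big)-\frac{r^2-1}{L}=(r-j)\Big(\frac{j-1}{r}-\frac qL\Big)\geq 0.$$
\end{proof}

\subsection{The case of even order}

\begin{proposition}\label{PropEven}
If $\ep=0$, then $j\geq 2$ is impossible.
\end{proposition}

\begin{proof}
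Let $f(i)=i-\theta$. On a star we have $M=K+L/q$, so $\Sigma_f=D-\theta M=(q-\theta)K$. Also $D-r-j=q(K-1)$. By Corollary \ref{CorQ},
$$\sum_i\omega_i(i-j)(i-\theta)=q(q-\theta)\,\M\big(K(K-1)\big)\geq 0,$$
because $K$ is an integer and $\theta<q$. On the other hand, $N>r^2+1$ gives
$$\kappa_0=\frac{r(r-1)}{N-1}<\frac{r^2-1}{N+r-1}\leq\frac{r^2-1}{L}.$$
So the left side is negative by Lemma \ref{LemMoments}.
\end{proof}

\begin{example}
For a $2$-perfect code in $A_7$ we would have $j=2$, $\theta=1/3$ and $(\omega_0,\omega_1,\omega_2)=(840,1176,224)$. The identity above would read $8\,\M(K(K-1))=560-784=-224$.
\end{example}

\subsection{The case of odd order}

For $\ep=1$ the weights $s(b)$ make a correction necessary, which involves only the heads of large defect. Put
$$\tau=\frac{2r}{3}+1,\qquad \eta(i)=r\max\{i-\tau,0\}.$$

\begin{lemma}\label{LemTail}
If $\ep=1$, then $\E[\eta(i)(q+i-j)]<\mu\kappa_0\dfrac{r-1}{r^2+r+2}$.
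\end{lemma}

\begin{proof}
For $l\geq 2$ the number $y=N-q+l$ is at least $r^2+3$, so $(y+r)/y^2\leq 1/(r(r-1))$. By (\ref{EqRec}) and $2p_2\leq\mu\kappa_0$, for $2\leq i\leq r$ we get
$$p_i\leq\mu\kappa_0\,\frac{\pi_i}{i!},\qquad\textrm{where }\ \pi_i=\prod_{l=2}^{i-1}\frac{(q-l)(r-l)}{r(r-1)}.$$
Since $q+i-j\leq 2r-1$, it suffices to prove that
$$\beta_r:=r(2r-1)\sum_{\tau<i\leq r}(i-\tau)\frac{\pi_i}{i!}<\frac{r-1}{r^2+r+2}.$$
We have $\beta_2=\beta_3=0$, $\beta_4=7/216<3/22$ and $\beta_5=9/2000<1/8$.

Let $r\geq 6$ and $k=\lfloor\tau\rfloor+1\geq 6$. All factors of $\pi_i$ are at most $1$. For $i>\tau$ we have $q-i<r/3$, so the last factor is less than $\frac{r+3}{9(r-1)}\leq\frac15$. Moreover,
$$\sum_{i\geq k}\frac{i-\tau}{i!}\leq\frac{1}{k!}\sum_{t\geq 0}\frac{t+1}{7^t}<\frac{3}{2\,k!}.$$
Thus $\beta_r<3r^2/(5\,k!)$. From $r<\frac32(k-1)$ we get $\frac35r^2(r+3)<3k^3\leq k!$. Therefore $\beta_r<\frac{1}{r+3}\leq\frac{r-1}{r^2+r+2}$.
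\end{proof}

\begin{proposition}\label{PropOdd}
If $\ep=1$, then $j\geq 2$ is impossible.
\end{proposition}

\begin{proof}
Let $f(i)=i-\theta$. We claim that on every star
\begin{equation}\label{EqPointwise}
(K-1)\Sigma_f+K\Sigma_\eta\geq 0.
\end{equation}
By Lemma \ref{LemStar}, the members satisfy $\sum s(b)=N$ and $\sum\delta(a)=\sum\delta(b)=D$. Since $s(b)=q-\delta(b)$,
$$\Sigma_f=qD-\sum\delta(a)\delta(b)-q(j-1)=\frac r3D-q(j-1)+\sum\delta(b)\big(\tau-\delta(a)\big).$$
If $K=0$, then $D=j-1$ and the first expression gives $\Sigma_f\leq 0$. If $K=1$, then (\ref{EqPointwise}) is clear. If $K\geq 2$, then $\frac r3D\geq\frac r3(2q+j-1)\geq q(j-1)$, because $j\leq r$. As $\delta(b)\leq r\leq r\,s(b)$, the second expression gives $\Sigma_f\geq-\Sigma_\eta$. This proves the claim.

We multiply (\ref{EqPointwise}) by $q$ and apply Corollary \ref{CorQ} with $\gamma=r+j$ and with $\gamma=j-1$. The result is
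$$\E[(i-j)(i-\theta)]+\E[\eta(i)(q+i-j)]\geq 0.$$
By Lemma \ref{LemMoments} and $N\geq r^2+r+2$, the first term is at most
$$\mu\Big(\kappa_0-\frac{r^2-1}{N}\Big)=-\mu\kappa_0\frac{N-2r-2}{rN}\leq-\mu\kappa_0\frac{r-1}{r^2+r+2}.$$
This contradicts Lemma \ref{LemTail}.
\end{proof}

Propositions \ref{PropZero}, \ref{PropOne}, \ref{PropEven} and \ref{PropOdd} exclude every value of $j$, and we obtain our main result.

\begin{theorem}\label{ThMain}
If $n\geq 3$ and $h\geq 4$, then $A_n$ has no perfect code of order $h$. In particular, $A_n$ has no $r$-perfect code for $n\geq 3$ and $r\geq 2$.
\end{theorem}

\section{Beyond the quadratic criterion: order three and perfect Sidon sets}\label{SecThree}

In this section $h=3$ and $N\geq 4$. Thus $r=\ep=1$ and $q=2$, and the results of Section \ref{SecQ} apply.

\subsection{The case of odd $N$}

\begin{proposition}\label{PropNOdd}
The integer $N$ is even.
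\end{proposition}

\begin{proof}
Suppose that $N$ is odd, so $j=0$. By Proposition \ref{PropRigid} for $C$ and for $-C$, a star has $D=1$ if one of its heads or tails is a set. Fix $c\in C$ and $i\neq k$. The pencil of $(c,2e_i,e_k)$ has $N-1$ stars, with average $D$ equal to $2$. All of them except $x=c+2e_i-2e_k$ have $D=1$. Hence $D(x)=N$, so all heads and tails of $x$ have the form $2e_l$. By Lemma \ref{LemStar}, every short vector covering $(2e_i,2e_k)$ has only even coordinates.

Let $a\in\Delta_3$ with $a\geq 2e_i$. By Lemma \ref{LemCover} for $-C$, the multisets $u^-$, with $u$ short at $c$ and $u^+\geq a$, form a $(2,4)$-system on $m=N-s(a)$ points. Each block is a set or has only even coordinates. The supports of the multisets $w-e_k$, for the blocks $w$ through a point $k$, partition the $m$ points. So $m\equiv 1\pmod 3$ if $4e_k$ is a block, and $m\equiv 2\pmod 3$ otherwise.

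This applies to both $m=N-1$ and $m=N-2$, so $N\equiv 0\pmod 3$. Taking $a=2e_i+e_l$, we see that $2e_i+2e_l-4e_k$ is short at $c$ for every $l\neq i,k$. Two values of $l$ give two short vectors covering $(2e_i,3e_k)$, contrary to Lemma \ref{LemCover}.
\end{proof}

\subsection{Linear codes with even $N$}

Let $C$ be linear. We use group ring equations and their reductions modulo a prime, as Leung and Zhou \cite{LZ20} did for Lee codes. Let $G=A_n/C$, and extend the quotient map to a homomorphism $\phi:\Z^N\to G$ by $\phi(e_N)=0$. It is bijective on $\Delta_2-\Delta_1$ and injective on $\Delta_3$, and $|G|=N\ell$ with $\ell=\binom N2+1$.

For $Z=\sum z_g[g]\in\Z[G]$ we write $Z^{(k)}=\sum z_g[kg]$, $\overline Z=Z^{(-1)}$ and $|Z|=\sum z_g$. The standard inner product is denoted by $\langle\,,\rangle$, and $G$ also stands for $\sum_g[g]$. Put $g_i=\phi(e_i)$ and
$$T=\sum_i[g_i],\qquad H=\sum_{i\leq k}[g_i+g_k]=\tfrac12\big(T^2+T^{(2)}\big).$$
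The bijectivity of $\phi$ on $\Delta_2-\Delta_1$ gives
\begin{equation}\label{EqGroupRing}
H\overline T=G+nT.
\end{equation}
Thus, if $\chi$ is a non-trivial character and $t=\chi(T)\neq 0$, then
\begin{equation}\label{EqChar}
\chi(H)=n\,t/\bar t,\qquad \chi^2(T)=(2n-|t|^2)\,t/\bar t.
\end{equation}

\begin{proposition}\label{PropZeroMod4}
We have $N\not\equiv 0\pmod 4$.
\end{proposition}

\begin{proof}
Otherwise $\ell$ is odd, and it is coprime to $Nn=2\ell-2$. We pass to a quotient $G'$ of $G$ of order $\ell$. Let $\zeta$ be a primitive $\ell$-th root of unity, and let $\sigma$ be the automorphism $\zeta\mapsto\zeta^2$ of $\Q(\zeta)$, so that $\chi^2(T)=\sigma(\chi(T))$. If $\chi\neq 1$ and $t=\chi(T)\neq 0$, then (\ref{EqChar}) shows that $\xi=t/\bar t$ satisfies $\sigma(\xi)=\xi^2$. As $\sigma$ has finite order, $\xi$ is a root of unity.

We show by induction on the order of $\chi$ that $\chi(T)\neq 0$ for every character of $G'$. Suppose that $\chi(T)=0$. Write $\chi=\chi_0\chi_1$, where $\chi_1\neq 1$ has order a power of a prime $p$ and $\chi_0$ has order prime to $p$. Modulo a prime ideal above $p$ we have $\chi_0(T)\equiv\chi(T)=0$ and $\chi_0^2(T)\equiv\chi^2(T)=0$, and hence $\chi_0(H)\equiv 0$. If $\chi_0=1$, this gives $p\mid N$. If $\chi_0\neq 1$, then $\chi_0(H)$ is $n$ times a root of unity by induction, so $p\mid n$. Both are impossible.

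Let $Z=H-G'\in\Z[G']$. Since $|Z|=n$, every character value of $Z$ is $n$ times a root of unity. By Fourier inversion and $\gcd(n,\ell)=1$, all coefficients of $Z$ are divisible by $n$. By Parseval's identity their squares add up to $n^2$. Hence $H=G'+n[g]$ for some $g\in G'$. That is, the sums $g_i+g_k$ with $i\leq k$ take the value $g$ exactly $N$ times, and every other value once.

If the $g_i$ are distinct in $G'$, then $g$ occurs at most $(N+1)/2$ times, because $\ell$ is odd. If, say, $g_1=g_2$ in $G'$, then $g_1+g_k=g_2+g_k$ is a repeated value for every $k$, so it equals $g$. Then all the $g_k$ coincide in $G'$, and $\ell=1$. Both cases are impossible.
\end{proof}

\begin{proposition}\label{PropTwoMod4}
We have $N\not\equiv 2\pmod 4$.
\end{proposition}

\begin{proof}
Suppose that $N\equiv 2\pmod 4$. Then $j=1$, so $D\in\{0,2\}$ by Proposition \ref{PropRigid}. We regard the $C$-periodic function $D$ as an element of $\Z[G]$. Counting the members with head $2e_i$ gives $T^{(2)}\overline H=D+T\overline T$ and $|D|=N\binom N2$. By Lemma \ref{LemStar} we have $\overline D=D$. By the distance bound, $D$ vanishes on the support of $T\overline T$, and $\langle T\overline T,T\overline T\rangle=2N^2-N$. Also $D=2$ at $2g_i-2g_k$ for $i\neq k$.

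Let $R=H^{(2)}\overline T$ and $U=HT$. Using $2H^{(2)}=(T^{(2)})^2+T^{(4)}$ and $T^2=2H-T^{(2)}$, we find
\begin{align*}
2\langle R,U\rangle&\geq\big\langle(T^{(2)})^2,HT^2\big\rangle=\big\langle D+T\overline T,\ 2(D+T\overline T)-T^{(2)}T^{(-2)}\big\rangle\\
&=2N^2(N-1)+2(2N^2-N)-2N(N-1)-N^2=2N^3-N^2.
\end{align*}
Since $|H|$ and $n$ are odd, (\ref{EqGroupRing}) gives $R\equiv H^2\overline T\equiv G+U\pmod 2$. The coefficients of $U$ are at most $3$, and $U$ is supported on the $\binom{N+2}{3}$ elements of $\phi(\Delta_3)$. Outside this support, the coefficients of $R$ are odd and so at least $1$. Therefore
$$\langle R,U\rangle\leq 3|R|-3\Big(|G|-\binom{N+2}{3}\Big)=3N(N-1)+\tfrac12N(N+1)(N+2).$$
The two bounds give $N^2-10N+4\leq 0$. Hence $N=6$ and $|G|=96$.

The $30$ differences $2g_i-2g_k$, $i\neq k$, are non-zero elements of $2G$. Each value occurs at most twice, because $D\leq 2$. So $|2G|\geq 16$, and the Sylow $2$-subgroup, of order $32$, has rank at most $2$. Thus $G$ has a character $\chi$ of order $8$. Let $t_k=\chi^k(T)$. By (\ref{EqChar}) we have $t_4\in\{0,\pm2\}$, and then $|t_2|^2\in\{0,8,10\}$, since $12$ is not a sum of two squares.

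If $t_1=0$, the values $\chi(g_i)$ form three opposite pairs. Then $t_2$ is twice a sum of three fourth roots of unity, so $|t_2|^2\equiv 4\pmod 8$, which is false. Hence $(10-|t_1|^2)^2=|t_2|^2$. As $|t_1|^2\in\Z[\sqrt2]$, either $|t_1|^2=10\pm2\sqrt2$, or $|t_1|^2=10$ and $t_2=0$.

In the first case $t_1$ has norm $92$. This is impossible, because norms from the eighth cyclotomic field are sums of two squares. In the second case, $t_2=0$ and $t_4\in\{0,\pm2\}$ imply that $\chi^2$ takes one pair of opposite values twice each on the $g_i$, and the other pair once each. Up to a root of unity, $t_1$ then has real part $\alpha\pm\sqrt2$ and imaginary part $\alpha'$, with $\alpha,\alpha'\in\{0,\pm2\}$. So $|t_1|^2$ is irrational or at most $6$, a contradiction.
\end{proof}

Propositions \ref{PropNOdd}, \ref{PropZeroMod4} and \ref{PropTwoMod4} give the following result.

\begin{theorem}\label{ThThree}
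If $n\geq 3$, then $A_n$ has no linear perfect code of order $3$. If moreover $n$ is even, it has no perfect code of order $3$ at all.
\end{theorem}

\subsection{Perfect Sidon sets}

A subset $\{g_1,\ldots,g_N\}$ of a finite abelian group $G$ is a \emph{Sidon set of order $h$} if the homomorphism $\phi:\Z^N\to G$ with $\phi(e_i)=g_i$ is injective on $\Delta_h$. Since $S_h-S_h=\Delta_h-\Delta_h$, the map $\phi$ is then injective on $S_h$. Hence
\begin{equation}\label{EqSidon}
|G|\geq|S_h|=\sum_{k=0}^n\binom nk\binom{\lceil h/2\rceil}{k}\binom{\lfloor h/2\rfloor+n-k}{n-k},
\end{equation}
where the formula for $|S_h|$ is taken from \cite{Kov}. The Sidon set is called \emph{perfect} if equality holds \cite{KT17}. In that case $A_n\cap\ker\phi$ is a linear perfect code of order $h$. Perfect Sidon sets with two or three elements exist for every $h$ \cite{Kov,KT17}. Together with Theorems \ref{ThMain} and \ref{ThThree}, this gives the following classification.

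\begin{corollary}\label{CorSidon}
Let $h\geq 3$ and $N\geq 2$. A perfect Sidon set of order $h$ with $N$ elements exists if and only if $N\leq 3$. In particular, the inequality (\ref{EqSidon}) is strict whenever $h\geq 3$ and $N\geq 4$.
\end{corollary}

\end{document}
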